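\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\pd}{\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bfe}{\mathbf e}
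\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\rot}{rot}

\begin{document}

\title[Quasisymmetric MHD equilibria]{Quasisymmetric MHD equilibria with anisotropic pressure in nonsymmetric toroidal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct MHD equilibria that are exactly quasisymmetric throughout a toroidal domain of~$\RR^3$ and have no continuous Euclidean symmetry. The magnetic field is tangent to nested tori, its rotational transform is irrational, and its axis can have any knot type. The pressure is anisotropic, but the anisotropy is an arbitrarily small fraction of the magnetic pressure. The existence of such equilibria was predicted by Rodr\'iguez and Bhattacharjee from formal expansions. Our solutions are of class~$C^r$ for any fixed~$r$. The proof has three ingredients: a Newton scheme for an embedding that linearizes the field and prescribes its modulus, a formal solution obtained from cohomological equations, and an energy estimate in which the quasisymmetry constraint removes the small divisors.
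\end{abstract}
\maketitle

\section{Introduction}

A static magnetized plasma in a bounded domain $\Om\subset\RR^3$, with pressures $p_\parallel$ and $p_\perp$ along and across the magnetic field~$B$, is governed by the equations
\begin{subequations}\label{MHD}
\begin{align}
\curl B\times B&=\nabla p_\perp+\Div\Big(\frac{p_\parallel-p_\perp}{|B|^2}\,B\otimes B\Big)&&\text{in }\Om\,,\label{force}\\
\Div B&=0&&\text{in }\Om\,,\\
B\cdot N&=0&&\text{on }\pd\Om\,.
\end{align}
\end{subequations}
When $p_\parallel=p_\perp$, these are the usual MHD equilibria with scalar pressure. The field~$B$ is {\em quasisymmetric}\/ if there are a nonvanishing vector field~$u$ and a function~$\psi$, with $\nabla\psi\neq0$ almost everywhere, such that
\begin{equation}\label{QS}
\Div u=0\,,\qquad B\times u=\nabla\psi\,,\qquad u\cdot\nabla|B|=0\,.
\end{equation}
This condition, also called weak quasisymmetry, makes sense independently of the force balance. It gives the guiding center motion of charged particles an approximately conserved momentum, just as axial symmetry does~\cite{RHB,BKM}. For a scalar pressure it reduces to the notion introduced by Boozer~\cite{Boozer}, which is one of the main design principles for stellarators~\cite{NZ,LP}.

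In this paper we address the question of whether~\eqref{MHD} and~\eqref{QS} can hold exactly in a toroidal domain without axial symmetry. In 1991, Garren and Boozer~\cite{GB} found that, for a scalar pressure, the expansion of these equations about the magnetic axis becomes overdetermined at third order. This led to the conjecture that all such equilibria are axisymmetric. That conjecture is open; see~\cite{DZW} for a recent local rigidity theorem. Rodr\'iguez and Bhattacharjee~\cite{RB} observed that the overdetermination disappears if the pressure is allowed to be anisotropic, and predicted that globally quasisymmetric equilibria should then exist. Their argument concerns formal power series and does not produce solutions.

The available constructions stop short of this prediction. Those in~\cite{SQPD} are local, and the global weakly quasisymmetric fields of Sato~\cite{Sato} have no rotational transform. Plunk and Helander~\cite{PH} obtained quasisymmetry perturbatively on a single surface. Constantin, Drivas and Ginsberg~\cite{CDG} obtained approximately quasisymmetric equilibria sustained by a small external force. The local realizability of field strengths is studied in~\cite{KDBM}. Nonsymmetric equilibria with nested surfaces and scalar pressure have recently been found~\cite{GLT,Landreman,EPP}, disproving Grad's conjecture, but those results do not provide quasisymmetry.

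We prove that the prediction of~\cite{RB} is correct. Note that any nonvanishing divergence-free field satisfies~\eqref{force} with $p_\parallel-p_\perp=|B|^2$ and $p_\perp=\text{const}-\frac12|B|^2$, because the pressure tensor then cancels the Maxwell stress. In our equilibria, by contrast, $p_\parallel-p_\perp$ is as small as one wishes compared with~$|B|^2$.

\subsection{Admissible curves}

Set $\TT:=\RR/2\pi\mathbb Z$. Let $\Gamma:\TT\to\RR^3$ be a smooth embedded curve parametrized by arc length, with curvature $\kappa>0$ and torsion~$\tau$. Fixing the length to be~$2\pi$ is only a normalization.

\begin{definition}\label{D.adm}
The curve $\Gamma$ is {\em admissible}\/ if there are a constant $\eta>0$, an irrational number~$\iota$ and a smooth function $\alpha:\TT\to\RR$ such that
\begin{equation}\label{GB}
\alpha'+\iota\Big(1+\alpha^2+\frac{\eta^4}{\kappa^4}\Big)+\frac{2\eta^2\tau}{\kappa^2}=0\,.
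\end{equation}
\end{definition}

Equation~\eqref{GB} is the Garren--Boozer equation for vacuum fields that are quasisymmetric to first order in the distance to the axis~\cite{GB,LSP}. We check in Proposition~\ref{P.dense} that admissible curves are dense.

\subsection{Statement of the main results}

We use coordinates $(s,y)$ on $\TT\times\RR^2$, write $\DD_\ep:=\{|y|\leq\ep\}$, and set
\[
V:=\pd_s+\iota\,\pd_\theta\,,\qquad \pd_\theta:=y_1\pd_{y_2}-y_2\pd_{y_1}\,.
\]

\begin{theorem}[Quasisymmetric MHD equilibria]\label{T.main}
Let $\Gamma$ be an admissible curve with constants $\eta,\iota$, and let $\beta(y)=1+2\eta y_1+O(|y|^2)$ be a smooth function near $0\in\RR^2$. Fix an integer $r\geq2$ and a constant $p_0>0$. For every small enough $\ep>0$ there are a toroidal domain~$\Om$, a $C^{r+1}$ diffeomorphism $K:\TT\times\DD_\ep\to\overline\Om$ and a solution $(B,p_\parallel,p_\perp)\in C^r(\overline\Om)$ of~\eqref{MHD} with the following properties:
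\begin{enumerate}
\item $B=K_*V$ and $|B|^2\circ K=\beta$. The field $B$ is quasisymmetric in~$\Om$, with $u=K_*\pd_s$ and $\psi\circ K=\frac\iota2|y|^2$.
\item $B$ is quasiperiodic on each of the nested tori $K(\{|y|=\mathrm{const}\})$. The magnetic axis $K(\cdot,0)$ is $\ep^2$-close to~$\Gamma$ in the $C^{r+1}$ norm.
\item With a constant $C$ independent of~$\ep$,
\[
|p_\parallel-p_0|+|p_\perp-p_0|\leq C\ep^2\,,\qquad |\curl B|\leq C\ep\,.
\]
\item No nontrivial one-parameter group of Euclidean motions preserves $\Om$ and~$B$.
\end{enumerate}
\end{theorem}

By~(iii), the rotational transform is produced by the shape of the domain and not by a plasma current, as one wants in a stellarator. The orbits of~$u$ link the axis $n_0$~times, where $n_0$ is the self-linking number of~$\Gamma$, and the rotational transform is $\iota+n_0$. For an unknotted axis, $n_0=0$ is the quasi-axisymmetric case and $n_0\neq0$ is the quasi-helical one.

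\begin{corollary}\label{C.main}
There are quasisymmetric equilibria as in Theorem~\ref{T.main} of every knot type. More precisely, the axis can have the knot type and the self-linking number of any closed embedded curve with nonvanishing curvature.
\end{corollary}

\begin{remark}
The theorem does not decide the Garren--Boozer conjecture for scalar pressure. As in~\cite{RB}, the two pressures are unknown functions, subject to no equation of state and no boundary condition. The admissible thickness~$\ep$ depends on~$r$, so we do not obtain $C^\infty$ solutions. The rotational transform is the same on all the tori.
\end{remark}

\subsection{Strategy of the proof}

Our scheme resembles one used by Enciso, Luque and Peralta-Salas~\cite{ELP}. To glue Beltrami fields across a torus, they needed a tangent field that has a prescribed modulus and is conjugate to a linear flow. They took the conjugacy as an additional unknown and ran a Newton scheme. Following Zehnder~\cite{Zehnder}, each correction is written in the frame of the current approximation, and the terms containing the current error are discarded as quadratic. Their KAM theorem treats invariant tori as embeddings in the same way.

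Quasisymmetry asks for precisely these two properties, a linear flow and a prescribed modulus, but on all the tori at once. We therefore look for a volume-preserving embedding~$K$ of a solid torus such that $|VK|^2=\beta$. The force balance is the Euler--Lagrange equation associated with these two constraints, and the two pressures play the role of Lagrange multipliers.

Near the axis, the problem can be solved to all orders using cohomological equations. The difficulty is to correct this formal solution. The natural energy, which is that of ideal MHD~\cite{BFKK}, controls a displacement~$\zeta$ only through $[V,\zeta]$, and inverting this operator involves small divisors. The new observation is that the linearized constraint on~$|B|$ also controls the component of~$\zeta$ along $\nabla\beta$. As the field lines turn around the axis, this gives control of both transverse components (Lemma~\ref{L.rot}). The remaining component drops out of the energy by an exact cancellation (Lemma~\ref{L.lin}) and is recovered from incompressibility. Thus no Diophantine condition is needed.

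There is a second degeneracy, because the two constraints have proportional symbols on covectors parallel to~$B$. As a result, we can only bound the multipliers with one derivative less than the energy. In a thin tube this is just enough to control the commutators of any fixed order.

\subsection{Organization of the paper}

In Section~\ref{S.emb} we write the problem as a system for an embedding and linearize it. Section~\ref{S.proof} proves Theorem~\ref{T.main} assuming two technical results, which are established in Sections~\ref{S.formal} and~\ref{S.lin}. The density of admissible curves, and with it Corollary~\ref{C.main}, is proved in Section~\ref{S.dense}.

\section{Construction of quasisymmetric equilibria from embeddings}\label{S.emb}

We identify vector fields and $1$-forms with their components in the coordinates $(s,y_1,y_2)$, labeled $0,1,2$, and denote the standard basis by $e_0,e_1,e_2$. A field is {\em planar}\/ if its zeroth component vanishes. On both vector fields and $1$-forms, the Lie derivative $L_V$ acts as
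\begin{equation}\label{defD}
\cD X:=(VX_0,\;VX_1+\iota X_2,\;VX_2-\iota X_1)\,.
\end{equation}
We write $[f]$ for the average of a function~$f$ over $(s,\theta)$, which is a function of~$|y|$.

The unknown is a triple $U=(K,\si,\Pi)$, where $K$ takes values in~$\RR^3$ and $\si,\Pi$ are scalar. We associate with it the tensors
\[
g:=DK^\top DK\,,\qquad \ga:=g(V,\cdot)=VK\cdot dK\,,\qquad \om:=d(\si\ga)\,,
\]
and we set $\ell:=\frac12d\beta$, which is planar. Define $F=(F_1,F_2,F_3)$ by
\begin{equation}\label{defF}
\begin{gathered}
F_1(U):=\det DK-1\,,\qquad F_2(U):=\tfrac12\big(|VK|^2-\beta\big)\,,\\
F_3(U):=\cD(\si\ga)-\si\ell-d\Pi\,.
\end{gathered}
\end{equation}
The zeroth component of $F_3$ is $V(\si\ga\cdot e_0)-\pd_s\Pi$, so for every~$U$ we have
\begin{equation}\label{mean}
[F_3(U)\cdot e_0]=0\,.
\end{equation}

\begin{lemma}\label{L.red}
Suppose that $K:\TT\times\DD_\ep\to\overline\Om$ is a diffeomorphism and $F(U)=0$. Regard $\si$ and $\Pi$ as functions on~$\overline\Om$. Then
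\[
B:=K_*V\,,\qquad p_\perp:=p_0+\Pi-\tfrac12|B|^2\,,\qquad p_\parallel:=p_\perp+(1-\si)|B|^2
\]
solve~\eqref{MHD} and satisfy item~(i) of Theorem~\ref{T.main}.
\end{lemma}

\begin{proof}
As $K$ preserves volume, $B$ and $u:=K_*\pd_s$ are divergence-free, and they are tangent to~$\pd\Om$. The $1$-form dual to $B\times u$ pulls back to
\[
(ds\wedge dy_1\wedge dy_2)(V,\pd_s,\cdot)=\tfrac\iota2\,d|y|^2\,.
\]
Since $|B|^2\circ K=\beta$ does not depend on~$s$, we obtain~\eqref{QS}. Finally, $L_BB^\flat=(B\cdot\nabla B)^\flat+\frac12d|B|^2$, so $F_3=0$ means that $\Div(\si B\otimes B)=\nabla\Pi$. This is~\eqref{force}.
\end{proof}

To linearize $F$ at a triple $U$ with $DK$ invertible, we parametrize the variations by a vector field~$\zeta$ and two functions $\nu,Q$. Throughout the paper we write
\[
\zeta=Ae_0+a\ \text{ with $a$ planar}\,,\qquad \xi:=\cD\zeta=[V,\zeta]\,,\qquad w:=(a,\xi)\,.
\]
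The variation is
\begin{equation}\label{var}
\dot U=(\dot K,\dot\si,\dot\Pi):=\big(DK\,\zeta,\;\nu+\zeta\si,\;Q+\zeta\Pi+\si\,\ga\cdot\xi+\si\,\ell\cdot a\big)\,,
\end{equation}
where $\zeta\si$ and $\zeta\Pi$ are directional derivatives. Let $g_0(s)$ be a fixed positive definite matrix, which will be the value of~$g$ on the axis, and put
\begin{equation}\label{defM}
\begin{aligned}
M_1w&:=(\si g-g_0)\xi+\om(a,\pd_s)\,e_0\,,\\
M_2w&:=\sum_{i=1}^2\big(\om(\xi,\pd_{y_i})-(\ell\cdot a)\,\pd_{y_i}\si\big)e_i\,.
\end{aligned}
\end{equation}
It is essential that $M_1w$ and $M_2w$ do not involve~$A$ except through~$\xi$, and that $M_2w$ is planar.

\begin{lemma}\label{L.lin}
We have $DF(U)\dot U=\cL(\zeta,\nu,Q)+\mathcal E$, where
\begin{equation}\label{defL}
\cL(\zeta,\nu,Q):=\begin{pmatrix}\Div\zeta\\ \ga\cdot\xi+\ell\cdot a\\ \cD(g_0\xi+M_1w+\nu\ga)+M_2w-\nu\ell-dQ\end{pmatrix}
\end{equation}
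and
\[
\mathcal E:=\big(\Div(F_1\zeta),\;\zeta F_2,\;L_\zeta F_3-dF_3(\zeta,\pd_s)\,ds\big)\,.
\]
\end{lemma}

\begin{proof}
The variations of $\det DK$ and $g$ are $\Div((\det DK)\zeta)$ and $L_\zeta g$. Hence $\dot\ga=L_\zeta\ga+g\xi$, and the first two components follow. The variation of $\si\ga$ is $L_\zeta(\si\ga)+\si g\xi+\nu\ga$. Using $L_VL_\zeta=L_\zeta L_V+L_\xi$, the definition of~$F_3$ and Cartan's formula, we get
\[
L_VL_\zeta(\si\ga)=L_\zeta F_3+(\zeta\si)\ell+\si\,d(\ell\cdot a)+d(\zeta\Pi)+i_\xi\om+d(\si\,\ga\cdot\xi)\,.
\]
By~\eqref{var}, it follows that
\begin{equation}\label{dF3}
\dot F_3=L_\zeta F_3+\cD(\si g\xi+\nu\ga)+i_\xi\om-(\ell\cdot a)\,d\si-\nu\ell-dQ\,.
\end{equation}
The planar part of $i_\xi\om-(\ell\cdot a)\,d\si$ is $M_2w$. To compute its zeroth component, apply $d$ to the definition of~$F_3$, which gives $L_V\om=dF_3+d\si\wedge\ell$. Since $[V,\pd_s]=0$ and $\ell$ is planar,
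\[
V\big(\om(\zeta,\pd_s)\big)=dF_3(\zeta,\pd_s)-(\ell\cdot a)\,\pd_s\si+\om(\xi,\pd_s)\,.
\]
As $\om(\zeta,\pd_s)=\om(a,\pd_s)$, substituting this in~\eqref{dF3} proves the lemma.
\end{proof}

The following inequality takes the place of the usual small divisor estimates.

\begin{lemma}\label{L.rot}
Let $X$ be a planar field, and let $\|\cdot\|$ be the $L^2$ norm on $\TT\times\DD_1$ or on $\TT\times\RR^2$. If $X,\cD X\in L^2$, then for $i=1$ and for $i=2$,
\[
\|X\|\leq C\big(\|X_i\|+\|\cD X\|\big)\,,
\]
where $C$ depends only on~$\iota$.
\end{lemma}

\begin{proof}
The operator $V$ is skew-adjoint, so~\eqref{defD} gives
\[
\lan(\cD X)_1,X_2\ran+\lan(\cD X)_2,X_1\ran=\iota\big(\|X_2\|^2-\|X_1\|^2\big)\,.
\]
Hence $\|X\|^2\leq2\|X_i\|^2+|\iota|^{-1}\|\cD X\|\|X\|$.
\end{proof}

\section{Quasisymmetric equilibria: proof of Theorem~\ref{T.main}}\label{S.proof}

\subsection{The approximate solution and the linearized problem}

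Set
\begin{equation}\label{ga0}
c:=2\eta/\iota\,,\qquad \ga_0:=e_0+ce_2\,,\qquad\text{so that}\quad \cD\ga_0=2\eta\,e_1\,.
\end{equation}
The first ingredient is proved in Section~\ref{S.formal}.

\begin{proposition}\label{P.formal}
There is a smooth triple $U_0=(K_0,\si_0,\Pi_0)$ near $\{y=0\}$ such that $F(U_0)$ vanishes to infinite order at $y=0$, and
\[
K_0(s,0)=\Gamma(s)\,,\qquad \si_0=1+O(|y|^2)\,,\qquad \Pi_0=\tfrac12\beta+O(|y|^2)\,.
\]
Its associated tensors satisfy $\ga=\ga_0$ and $\om=0$ at $y=0$.
\end{proposition}

From now on $g_0(s)$ is the metric of~$K_0$ at $y=0$. We rescale the independent variable as $y=\ep z$, but we keep referring the components of tensors to the coordinates $(s,y)$. Thus $V$ and $\cD$ keep their form, while $\pd_{y_i}=\ep^{-1}\pd_{z_i}$. In this section $\|\cdot\|_j$ is the $H^j$ norm in the variables $(s,z)$ on the fixed domain $\cT:=\TT\times\DD_1$.

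We collect the variable parts of the coefficients of~$\cL$ in
\[
\bfe:=(\ga-\ga_0,\;\ell-\eta e_1,\;M_1,\;M_2)\,.
\]
The second ingredient, proved in Section~\ref{S.lin}, applies to arbitrary coefficients of this form.

\begin{theorem}\label{T.lin}
Fix $C_0>0$ and an integer $J\geq3$, and let $\ep$ be small enough. Assume that $\bfe$ is smooth on~$\cT$, that $\|\bfe\|_5\leq C_0\ep$, and that $\ell$ and the values of $M_2$ are planar. Then, for each smooth $f=(f_1,f_2,f_3)$ with $[f_3\cdot e_0]=0$, the equation $\cL(\zeta,\nu,Q)=f$ has a solution on~$\cT$ such that
\[
\|(\zeta,\xi,\nu,Q)\|_j\leq C\ep^{-j-3}\big(\|f\|_{j+3}+\|\bfe\|_{j+3}\|f\|_5\big)\,,\qquad 2\leq j\leq J\,.
\]
The constant $C$ and the threshold for~$\ep$ depend only on $C_0,J,g_0,\eta,\iota$.
\end{theorem}

\subsection{The Newton scheme}

Fix $m:=r+10$ and $J:=500m$, and put $\cF(v):=F(U_0+v)$. We claim that there is an exponent $n_*\geq r+4$ such that, with $L:=\ep^{-n_*}$ and $\ep$ small, the following holds for every smooth~$v$ with $\|v\|_{10}\leq L^{-1}$:
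\begin{enumerate}
\item[(a)] $\|\cF(v)\|_j\leq L(1+\|v\|_{j+10})$ for $j\leq J$.
\item[(b)] $\|D\cF(v)h\|_0\leq L\|h\|_{10}$ and, if $\|h\|_{10}\leq1$,
\[
\|\cF(v+h)-\cF(v)-D\cF(v)h\|_0\leq L\|h\|_{10}^2\,.
\]
\item[(c)] There is some $h\in H^J$ such that, for $0\leq j\leq J$,
\begin{gather*}
\|h\|_j\leq L\big(\|\cF(v)\|_{j+10}+\|v\|_{j+10}\|\cF(v)\|_{10}\big)\,,\\
\|\cF(v)+D\cF(v)h\|_0\leq L\|\cF(v)\|_{10}^2\,.
\end{gather*}
\end{enumerate}

Indeed, $\cF(v)$ and the coefficients $\bfe$ of $U_0+v$ are polynomials in the derivatives of~$v$ of order at most two, with smooth coefficients bounded by fixed powers of~$\ep^{-1}$. Items (a) and~(b) thus follow from the Sobolev embedding and the product estimate~\eqref{Moser} below. By Proposition~\ref{P.formal} and~\eqref{defM}, the coefficients $\bfe$ of~$U_0$ vanish at $y=0$. Therefore
\[
\|\bfe\|_j\leq C_j\big(\ep+\ep^{-C}\|v\|_{j+2}\big)\,,
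\]
and $\|\bfe\|_5\leq C_0\ep$ if $n_*$ is large. In view of~\eqref{mean}, Theorem~\ref{T.lin} provides a solution of $\cL(\zeta,\nu,Q)=-\cF(v)$. Let $h$ be the corresponding variation~\eqref{var}. It satisfies the first bound in~(c). By Lemma~\ref{L.lin}, $\cF(v)+D\cF(v)h=\mathcal E$, and $\|\mathcal E\|_0\leq C\ep^{-1}\|\zeta\|_3\|\cF(v)\|_3$. This gives the second bound.

We now run the Nash--Moser iteration with an approximate inverse, as in~\cite{Zehnder}. Let $S_t$ be standard smoothing operators on~$\cT$, so that for $i\leq j\leq J$
\[
\|S_th\|_j\leq Ct^{j-i}\|h\|_i\,,\qquad \|h-S_th\|_i\leq Ct^{i-j}\|h\|_j\,.
\]
Set $t_0:=L$, $t_{n+1}:=t_n^{3/2}$, $v_0:=0$ and $v_{n+1}:=v_n+S_{t_n}h_n$, where $h_n$ is given by~(c) at~$v_n$. We prove by induction that
\begin{equation}\label{ind}
\|v_n\|_J\leq t_n^{100}\,,\qquad \|\cF(v_n)\|_0\leq t_n^{-100}\,,\qquad \|v_n\|_m\leq\sum_{i<n}t_i^{-96}\leq L^{-1}\,.
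\end{equation}
For $n=0$ this holds when $\ep$ is small, because $\|\cF(0)\|_0$ vanishes faster than any power of~$\ep$.

Assume~\eqref{ind} and write $t:=t_n\geq L$. By~(a), $\|\cF(v_n)\|_{J-10}\leq2t^{101}$, so interpolation gives $\|\cF(v_n)\|_{10}\leq t^{-99}$. By~(c),
\[
\|h_n\|_0\leq2t^{-98}\,,\qquad \|h_n\|_{J-20}\leq3t^{102}\,,
\]
and a second interpolation gives $\|h_n\|_m\leq t^{-97}$. Consequently $\|v_{n+1}-v_n\|_m\leq t^{-96}$ and $\|v_{n+1}\|_J\leq t^{100}+Ct^{122}\leq t^{150}$. Finally, by (b) and~(c),
\begin{align*}
\|\cF(v_{n+1})\|_0&\leq L\big(\|\cF(v_n)\|_{10}^2+\|h_n-S_th_n\|_{10}+\|S_th_n\|_{10}^2\big)\\
&\leq Ct\big(t^{-198}+t^{132-J}+t^{-194}\big)\leq t^{-150}\,.
\end{align*}
This closes the induction. Hence $v_n$ converges in~$H^m$ to some $v$ with $\cF(v)=0$ and $\|v\|_m\leq L^{-1}$.

\subsection{Conclusion of the proof}

Let $U:=U_0+v$. Since $n_*\geq r+4$, the $C^{r+1}$ norm of~$v$ in the original variables $(s,y)$ is at most~$\ep^2$. The map $K_0$ embeds a fixed neighborhood of $\{y=0\}$, so $K$ embeds $\TT\times\DD_\ep$ when $\ep$ is small. Lemma~\ref{L.red} then gives a solution of~\eqref{MHD} satisfying~(i), and (ii) holds because $\iota$ is irrational. Item~(iii) follows from Proposition~\ref{P.formal}, since $dB^\flat$ pulls back to~$d\ga$, and for $U_0$ this form vanishes at $y=0$.

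To prove~(iv), note that the axis is the only closed field line. A Killing field generating a symmetry must therefore be tangent to it, which forces the axis to be a circle. But $\Gamma$ is not a planar curve, since $\tau\equiv0$ in~\eqref{GB} would give $\iota=0$ upon integration. For small~$\ep$, the axis is not planar either. \qed

\section{Solving the problem near the axis via the cohomological equation}\label{S.formal}

In this section we prove Proposition~\ref{P.formal}. We work in the unscaled variables $(s,y)$.

\subsection{The first order solution}

Let $(\mathbf t,\mathbf n,\mathbf b)$ be the Frenet frame of~$\Gamma$. Following~\cite{GB}, we take $\si:=1$ and
\[
K:=\Gamma+y_1E_1+y_2E_2\,,\qquad E_1:=\frac\eta\kappa\,\mathbf n+\frac{\kappa\alpha}\eta\,\mathbf b\,,\qquad E_2:=c\,\mathbf t+\frac\kappa\eta\,\mathbf b\,.
\]
At $y=0$ we have $\det DK=1$ and $\ga=\ga_0$. Moreover,
\begin{equation}\label{g0}
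g_0X=(\ga_0\cdot X)\ga_0+GX_\perp\,,
\end{equation}
where $X_\perp$ is the planar part of~$X$ and $G(s)$ is the Gram matrix of the projections of $E_1,E_2$ onto $\mathbf t^\perp$, which is positive definite. Next,
\[
VK=\mathbf t+y_1(E_1'+\iota E_2)+y_2(E_2'-\iota E_1)\,,
\]
and the Frenet equations give
\[
\mathbf t\cdot(E_1'+\iota E_2)=-\eta+\iota c=\eta\,,\qquad \mathbf t\cdot(E_2'-\iota E_1)=0\,.
\]
Hence $F_2=O(|y|^2)$. The components of $\om=d(VK)\wedge dK$ at $y=0$ are
\begin{align*}
\om_{01}&=\kappa\,\mathbf n\cdot E_1-\eta=0\,,\qquad \om_{02}=\kappa\,\mathbf n\cdot E_2=0\,,\\
\om_{12}&=E_1'\cdot E_2-E_2'\cdot E_1+\iota\big(|E_1|^2+|E_2|^2\big)\\
&=\frac{\kappa^2}{\eta^2}\Big(\alpha'+\iota\Big(1+\alpha^2+\frac{\eta^4}{\kappa^4}\Big)\Big)+2\tau+\iota c^2-2c\eta=0\,,
\end{align*}
where the last equality uses~\eqref{GB} and~\eqref{ga0}.

Since $d\om=0$, it follows that $\pd_{y_1}\om_{02}=\pd_{y_2}\om_{01}$ at $y=0$. Therefore $i_V\om=d\Pi_2+O(|y|^2)$ for some function $\Pi_2$ that is quadratic in~$y$. With $\Pi:=|VK|^2-\frac12\beta+\Pi_2$, Cartan's formula gives $F_3=i_V\om-d\Pi_2$. We have thus found a triple such that
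\begin{equation}\label{level}
F_1=O(|y|^{n-1})\,,\qquad F_2=O(|y|^n)\,,\qquad F_3=O(|y|^n)
\end{equation}
holds with $n=2$, and which has all the other properties listed in Proposition~\ref{P.formal}.

\subsection{The homogeneous equations}

Let $\cP_n$ denote the functions, or fields, that are homogeneous polynomials of degree~$n$ in~$y$ with smooth coefficients in~$s$. For $f\in\cP_n$, the cohomological equation $V\vp=f$ has a solution $\vp\in\cP_n$ if and only if $[f]=0$. Indeed, the coefficients of $|y|^ne^{il\theta}$ satisfy $\vp_l'+il\iota\vp_l=f_l$, there are finitely many of them, and $\iota$ is irrational. The condition $[f]=0$ is void for odd~$n$. For even~$n$, one can add any multiple of $|y|^n$ to~$\vp$.

\begin{lemma}\label{L.hom}
Let $n\geq2$, $f_1\in\cP_{n-1}$ and $f_2,f_3\in\cP_n$, with $[f_3\cdot e_0]=0$. There are $\zeta,\nu\in\cP_n$ and $Q\in\cP_{n+1}$ such that
\[
\Div_ya=f_1\,,\qquad \ga_0\cdot\xi+\eta a_1=f_2\,,\qquad \cD(g_0\xi+\nu\ga_0)-\eta\nu e_1-\nabla_yQ=f_3\,.
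\]
\end{lemma}

\begin{proof}
By~\eqref{defD} and~\eqref{ga0}, the second equation is
\[
V(A+ca_2)=f_2+\eta a_1\,.
\]
It can be solved for~$A$ as soon as $[f_2+\eta a_1]=0$. Replace the unknown~$\nu$ by $\lambda:=\nu+f_2-\eta a_1$, so that $g_0\xi+\nu\ga_0=\lambda\ga_0+G\cD a$ by~\eqref{g0}. The zeroth component of the third equation becomes $V\lambda=f_3\cdot e_0$. Its solutions are $\lambda=\lambda_0+\lambda_*|y|^n$, where $\lambda_*$ is a free constant if $n$ is even and zero otherwise. The planar part of the third equation then reads
\[
\cA a-\eta\lambda_*|y|^ne_1+\nabla_yQ=f_4\,,\qquad \cA a:=-\cD(G\cD a)+\eta^2a_1e_1\,,
\]
with a known $f_4\in\cP_n$.

Choose $a_*\in\cP_n$ with $\Div_ya_*=f_1$, and write $a=a_*+\nabla^\perp\Theta$, where $\nabla^\perp:=(-\pd_{y_2},\pd_{y_1})$. Let $\rot X:=\pd_{y_1}X_2-\pd_{y_2}X_1$. A planar field in~$\cP_n$ with $\rot X=0$ is the gradient of an element of~$\cP_{n+1}$. So it suffices to find $\Theta\in\cP_{n+1}$ and $\lambda_*$ such that
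\begin{equation}\label{Theta}
\rot\big(\cA\nabla^\perp\Theta-\eta\lambda_*|y|^ne_1\big)=h\,,\qquad [\pd_{y_2}\Theta]=c_*|y|^n\,,
\end{equation}
for given $h\in\cP_{n-1}$ and $c_*\in\RR$. The second condition is absent if $n$ is odd.

We adapt the classical argument that solves the Dirichlet problem on a ball within the class of polynomials. Let $\mathcal X$ be the space of functions $\Theta=(1-|y|^2)p$, where $p$ is a polynomial in~$y$ of degree at most $n-1$ with coefficients in $H^1(\TT)$. By Lemma~\ref{L.rot}, and because $\pd_\theta$ is bounded on polynomials of bounded degree, the quadratic form
\[
\mathfrak a(\Theta):=\int_{\TT\times\DD_1}\big(G\,\cD\nabla^\perp\Theta\cdot\cD\nabla^\perp\Theta+\eta^2(\pd_{y_2}\Theta)^2\big)
\]
is coercive on~$\mathcal X$.

For even~$n$, let $\phi=|y|^n+\cdots$ be the radial polynomial of degree~$n$ that is orthogonal in $L^2(\DD_1)$ to the radial polynomials of lower degree. The functional $\Theta\mapsto\int\phi\,\pd_{y_2}\Theta$ is a nonzero multiple of the coefficient of $|y|^n$ in $[\pd_{y_2}\Theta]$. It does not vanish identically on~$\mathcal X$, as one sees by taking $p=\pd_{y_2}\phi$.

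Minimize $\frac12\mathfrak a(\Theta)+\int h\Theta$ over~$\mathcal X$, subject, when $n$ is even, to this coefficient being~$c_*$. The Euler--Lagrange equation is a linear system of second order ODEs in~$s$ with positive definite leading coefficient, so the minimizer is smooth. It states that, for some constant~$\lambda_*$, the polynomial
\[
\rot\big(\cA\nabla^\perp\Theta-\eta\lambda_*\phi\,e_1\big)-h
\]
is orthogonal to~$\mathcal X$. Its degree is at most $n-1$, so it vanishes. Since $\cA$ preserves homogeneity, the part of~$\Theta$ of degree $n+1$ solves~\eqref{Theta}.
\end{proof}

\subsection{Proof of Proposition~\ref{P.formal}}

Suppose that $U$ satisfies~\eqref{level} for some $n\geq2$ and differs from the first order solution by $O(|y|^2)$. Then $U$ still has $\ga=\ga_0$, $g=g_0$ and $\om=0$ at $y=0$, because these values depend only on the $1$-jets of $K$, $VK$ and~$\si$ there. In particular, $\bfe=O(|y|)$.

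Apply Lemma~\ref{L.hom} with $-f$ equal to the Taylor terms of $F(U)$ of degrees $n-1,n,n$. The condition on the mean holds by~\eqref{mean}. The variation~\eqref{var} satisfies $\dot U=O(|y|^n)$. The operator in Lemma~\ref{L.hom} is the leading part of~$\cL$, so
\[
F(U)+\cL(\zeta,\nu,Q)=\big(O(|y|^n),\,O(|y|^{n+1}),\,O(|y|^{n+1})\big)\,.
\]
The term $\mathcal E$ and the terms of $F(U+\dot U)$ that are nonlinear in~$\dot U$ are
\[
\big(O(|y|^{2n-2}),\,O(|y|^{2n-1}),\,O(|y|^{2n-1})\big)\,.
\]
As $n\geq2$, the triple $U+\dot U$ satisfies~\eqref{level} with $n+1$ in place of~$n$. The Taylor series at $y=0$ of the successive approximations stabilize, and Borel's lemma yields~$U_0$. \qed

\section{An energy estimate for the linearized equations}\label{S.lin}

In this section we prove Theorem~\ref{T.lin}. The constants~$C$ depend only on $C_0,J,g_0,\eta,\iota$, and $\ep$ is small in terms of these quantities.

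\subsection{Extension and regularization}

If a function $f(z)$ has zero mean on each circle, then $f=\pd_\theta\cD_\theta^{-1}f$, where
\begin{equation}\label{theta}
\cD_\theta^{-1}f(z):=\frac1{2\pi}\int_0^{2\pi}t\,f(e^{it}z)\,dt
\end{equation}
is bounded on every $H^j(\DD_1)$. Split $f_3\cdot e_0$ into its average in~$s$ and a remainder. Since $[f_3\cdot e_0]=0$, we obtain $f_3\cdot e_0=V\phi_1+\pd_s\phi_2$ with $\|\phi_i\|_j\leq C\|f\|_j$. Hence
\[
f_3=\cD\vp_3+\vp_4+d\phi_2\,,\qquad \vp_3:=\phi_1e_0\,,
\]
with $\vp_4$ planar. Put $\vp_1:=\ep f_1$, $\vp_2:=f_2$ and $\vp:=(\vp_1,\dots,\vp_4)$, so that
\begin{equation}\label{data}
\|\vp\|_j\leq C\ep^{-1}\|f\|_{j+1}\,.
\end{equation}
We look for $Q$ in the form $Q=\ep q-\phi_2$. Note that $d(\ep q)=\nabla_\ep q$, where $\nabla_\ep:=(\ep\pd_s,\nabla_z)$.

Extend $\bfe$ and $\vp$ componentwise to $\TT\times\RR^2$, with support in $\{|z|\leq2\}$, using a linear extension operator that is bounded on all Sobolev spaces. From now on
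\[
\lan f,h\ran_k:=\lan\La^kf,\La^kh\ran_{L^2(\TT\times\RR^2)}\,,\qquad \La^2:=1-\pd_s^2-\Delta_z\,,
\]
and $\|\cdot\|_k$ is the associated norm. The operator $\La$ commutes with $V$, $\cD$ and~$\nabla_\ep$. In particular, Lemma~\ref{L.rot} holds in each of these norms.

Take a smooth function $0\leq\chi(z)\leq1$ that vanishes for $|z|\leq1$ and equals~$1$ for $|z|\geq2$. For $0<\delta\leq\ep$, set $\rho:=\ep\chi^2+\delta$ and consider the penalized system
\begin{subequations}\label{reg}
\begin{align}
\nabla_\ep\cdot\zeta&=\vp_1-\rho q\,,\label{reg1}\\
\ga\cdot\xi+\ell\cdot a&=\vp_2+\rho\nu\,,\label{reg2}\\
\cD(g_0\xi+M_1w+\nu\ga)+M_2w-\nu\ell-\nabla_\ep q&=\cD\vp_3+\vp_4+\delta\La^2\zeta\,.\label{reg3}
\end{align}
\end{subequations}
When $\delta=0$, its restriction to~$\cT$ is the equation $\cL(\zeta,\nu,Q)=f$.

\begin{lemma}\label{L.exist}
System~\eqref{reg} has a solution with $\zeta,\xi,\nu,q\in H^k(\TT\times\RR^2)$ for all~$k$.
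\end{lemma}

\begin{proof}
Use the first two equations to eliminate $q$ and~$\nu$, and write $\mathcal C\zeta:=\ga\cdot\xi+\ell\cdot a$. The weak form of~\eqref{reg3} on the space $\{\zeta\in H^1:\cD\zeta\in L^2\}$ involves the bounded bilinear form
\begin{multline*}
\lan g_0\xi+M_1w,\xi'\ran_0-\lan M_2w,a'\ran_0+\lan\rho^{-1}\mathcal C\zeta,\mathcal C\zeta'\ran_0\\
+\lan\rho^{-1}\nabla_\ep\cdot\zeta,\nabla_\ep\cdot\zeta'\ran_0+\delta\lan\zeta,\zeta'\ran_1\,.
\end{multline*}
Since $\ell=\eta e_1+O(\ep)$, Lemma~\ref{L.rot} gives $\|w\|_0\leq C(\|\xi\|_0+\|\mathcal C\zeta\|_0)$. The terms with $M_1,M_2$ are $O(\ep)\|w\|_0^2$ when $\zeta'=\zeta$, so the form is coercive and the Lax--Milgram theorem applies.

For the regularity, test with $T^2\zeta$, where $T:=\La^k(1+t\La^2)^{-k/2}$. This operator commutes with $\cD$ and~$\nabla_\ep$. Its commutators with the coefficients are bounded from $H^{k-1}$ to~$L^2$, uniformly in $t\in(0,1)$. Letting $t\to0$, we find by induction on~$k$ that $\zeta\in H^{k+1}$ and $\xi\in H^k$.
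\end{proof}

It remains to bound this solution uniformly in~$\delta$. We will repeatedly use Moser's inequality~\cite[Chapter~13, \S3]{Taylor}
\begin{equation}\label{Moser}
\|\pd^Ie\,\pd^{I'}f\|_0\leq C\big(\|e\|_{L^\infty}\|f\|_k+\|e\|_k\|f\|_{L^\infty}\big)\,,\qquad |I|+|I'|\leq k\,,
\end{equation}
and its version with $\pd e$ in place of~$e$, which applies to commutators. Derivatives are taken in $(s,z)$. Recall that $H^2\subset L^\infty$, so that $\|\bfe\|_{C^3}\leq C\ep$.

\subsection{The estimate for the multipliers}

\begin{lemma}\label{L.mult}
Let $\nu,q$ be smooth functions supported in $\{|z|\leq4\}$, and set
\[
\Xi:=\cD(\nu\ga)-\nu\ell-\nabla_\ep q\,.
\]
For $2\leq j\leq J$,
\[
\|\nu\|_j+\|q\|_j\leq C\|\Xi\|_j+C\|\bfe\|_{j+2}\big(\|\nu\|_2+\|q\|_2+\|\Xi\|_2\big)\,.
\]
\end{lemma}

\begin{proof}
Denote the right hand side, without the constants, by~$R$, and set $\mathcal N:=\ep\|\nu\|_j+R$. It is enough to show that $\|\nu\|_j+\|q\|_j\leq C\mathcal N$.

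In this proof $O(\ep)$ stands for a coefficient whose $C^2$ norm on $\{|z|\leq5\}$ is at most $C\ep$ and whose $H^{j+1}$ norm there is at most $C(\ep+\|\bfe\|_{j+2})$. Products and commutators with such coefficients are estimated by~\eqref{Moser}. By~\eqref{ga0},
\begin{equation}\label{mult}
(V\nu)\ga+\nu\,\mathsf m-\nabla_\ep q=\Xi\,,\qquad \mathsf m:=\cD\ga-\ell=\eta e_1+O(\ep)\,.
\end{equation}

{\em Step 1: the bound for $q$.} Let $b_i:=(\ga\cdot e_i)/(\ga\cdot e_0)$ and $Y_i:=\pd_{z_i}-\ep b_i\pd_s$ for $i=1,2$. Taking the scalar product of~\eqref{mult} with $e_i-b_ie_0$ eliminates $V\nu$. We find that
\[
G_1:=Y_1q-\eta\nu\qquad\text{and}\qquad G_2:=Y_2q
\]
are of the form $O(\ep)\nu-\Xi\cdot(e_i-b_ie_0)$. Hence $\|G_i\|_j\leq C\mathcal N$.

For any $h$ supported in $\{|z|\leq4\}$, integration by parts gives
\[
\int e^{-z_2}\,h\,Y_2h=\frac12\int e^{-z_2}(1+\ep\,\pd_sb_2)\,h^2\,,
\]
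so $\|h\|_0\leq C\|Y_2h\|_0$. We apply this to the derivatives of~$q$ of order at most~$j$. Their commutators with~$Y_2$ contribute at most $C(\ep\|q\|_j+R)$, and therefore
\begin{equation}\label{qest}
\|q\|_j\leq C\mathcal N\,.
\end{equation}

{\em Step 2: the derivative of $\nu$ along the field.} The vector $\hat V:=(1,-\ep\iota z_2,\ep\iota z_1)$ satisfies
\[
\hat V\cdot\nabla_\ep q=\ep Vq\,,\qquad \ga\cdot\hat V=1+O(\ep)\,,\qquad \mathsf m\cdot\hat V=O(\ep)\,.
\]
Set $\mu:=(\ga\cdot\hat V)\nu-\ep q$. The scalar product of~\eqref{mult} with~$\hat V$ gives
\[
V\mu=\big(V(\ga\cdot\hat V)-\mathsf m\cdot\hat V\big)\nu+\Xi\cdot\hat V\,.
\]
Together with~\eqref{qest}, this shows that
\begin{equation}\label{Vmu}
\|\mu-\nu\|_j+\|V\mu\|_j\leq C\mathcal N\,.
\end{equation}

{\em Step 3: the transverse derivatives of $\nu$.} By the definition of $G_1$ and~$G_2$,
\[
\eta\,Y_2\nu=Y_1G_2-Y_2G_1+[Y_2,Y_1]q\,,\qquad [Y_2,Y_1]=O(\ep)\,\pd_s\,.
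\]
Thus $\|Y_2\nu\|_{j-1}\leq C\mathcal N$, and so $\|\pd_{z_2}\mu\|_{j-1}\leq C\mathcal N$. The planar field $\nabla_z\mu$ satisfies $\cD\nabla_z\mu=\nabla_zV\mu$. Lemma~\ref{L.rot} and~\eqref{Vmu} then yield $\|\nabla_z\mu\|_{j-1}\leq C\mathcal N$.

Since $\mu$ is supported in $\{|z|\leq4\}$, the same bound holds for $\mu$, by Poincar\'e's inequality, and for $\pd_s\mu=V\mu-\iota\pd_\theta\mu$. Hence $\|\mu\|_j\leq C\mathcal N$, and $\|\nu\|_j\leq C\mathcal N$ by~\eqref{Vmu}.
\end{proof}

\subsection{The energy estimate}

For the solution of~\eqref{reg}, define
\begin{align*}
E_k^2&:=\|w\|_k^2+\ep\big(\|\chi\nu\|_k^2+\|\chi q\|_k^2\big)+\delta\big(\|\nu\|_k^2+\|q\|_k^2+\|\zeta\|_{k+1}^2\big)\,,\\
Z_k&:=E_k+\|\nu\|_{k-1}+\|q\|_{k-1}\,,\\
S&:=Z_3+\|\vp\|_4\,,\qquad \cR_k:=\|\bfe\|_{k+2}\,S\,.
\end{align*}
Let $3\leq k\leq J+1$. We first bound $Z_k$ in terms of~$E_k$. Take a radial cutoff $\vartheta(z)$ equal to~$1$ for $|z|\leq3$ and supported in $\{|z|\leq4\}$. It commutes with~$\cD$. By~\eqref{reg3}, the pair $(\vartheta\nu,\vartheta q)$ satisfies the equation of Lemma~\ref{L.mult} with
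\[
\Xi=\vartheta\big(\cD(\vp_3-g_0\xi-M_1w)+\vp_4-M_2w+\delta\La^2\zeta\big)-q\nabla_z\vartheta\,.
\]
Since $\chi=1$ on the support of $1-\vartheta$, we have $\|\Xi\|_2\leq CS$ and
\[
\|\Xi\|_{k-1}\leq C\big(E_k+\|\vp\|_k+\cR_k+\|\chi q\|_{k-1}\big)\,.
\]
Moreover, the inequality $\La^{k-1}\leq\ep^{1/2}\La^k+\ep^{(1-k)/2}$ gives
\[
\|\chi\nu\|_{k-1}+\|\chi q\|_{k-1}\leq C\big(E_k+\ep^{-k/2}E_0\big)\,.
\]
Lemma~\ref{L.mult} with $j=k-1$ therefore implies
\begin{equation}\label{Zk}
Z_k\leq C\big(E_k+\|\vp\|_k+\cR_k+\ep^{-k/2}E_0\big)\,.
\end{equation}

To estimate $E_k$, test~\eqref{reg3} with $-\La^{2k}\zeta$. As $M_2w$, $\ell$ and $\vp_4$ are planar, we obtain
\begin{multline}\label{energy}
\lan g_0\xi,\xi\ran_k+\big(\lan\nu\ga,\xi\ran_k+\lan\nu\ell,a\ran_k\big)-\lan q,\nabla_\ep\cdot\zeta\ran_k+\delta\|\zeta\|_{k+1}^2\\
=\lan\vp_3-M_1w,\xi\ran_k+\lan M_2w-\vp_4,a\ran_k\,.
\end{multline}
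The right hand side is at most $C(\ep Z_k+\|\vp\|_k+\cR_k)Z_k$. By interpolation, the first term on the left is at least $C^{-1}\|\xi\|_k^2-C\|\xi\|_0^2$.

We next move the coefficients $\ga$ and $\ell$ to the other side of the scalar products. Their constant parts $\ga_0$ and $\eta e_1$ produce no error. Write $\lan f,h\ran_k=\sum_{|I|\leq k}c_I\lan\pd^If,\pd^Ih\ran_0$ with constants $c_I>0$. If $e$ is a component of~$\bfe$ and $X$ is a component of~$w$, then
\[
\lan e\nu,X\ran_k-\lan\nu,eX\ran_k=\sum_Ic_I\Big(\lan[\pd^I,e]\nu,\pd^IX\ran_0-\lan\pd^I\nu,[\pd^I,e]X\ran_0\Big)\,.
\]
In the last term we integrate by parts once. Then~\eqref{Moser} bounds the whole expression by
\[
C\ep\|\nu\|_{k-1}\|X\|_k+C\cR_k\big(\|\nu\|_{k-1}+\|X\|_k\big)\leq C(\ep Z_k+\cR_k)Z_k\,.
\]
Up to this error, Equations~\eqref{reg1} and~\eqref{reg2} turn the terms of~\eqref{energy} that contain $\nu$ and~$q$ into
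\[
\lan\nu,\rho\nu\ran_k+\lan q,\rho q\ran_k+\lan\nu,\vp_2\ran_k-\lan q,\vp_1\ran_k\,.
\]
The last two terms are at most $C\|\vp\|_{k+1}Z_k$ in absolute value. As $[\chi,\La^{2k}]$ is a differential operator of order $2k-1$,
\[
\ep\lan\nu,\chi^2\nu\ran_k\geq\ep\|\chi\nu\|_k^2-C\ep\|\nu\|_{k-1}\|\chi\nu\|_k\geq\tfrac12\ep\|\chi\nu\|_k^2-C\ep Z_k^2\,,
\]
and likewise for~$q$.

This controls all the terms in $E_k$ except for~$\|a\|_k$. Here we use the quasisymmetry constraint. Solving~\eqref{reg2} for $\eta a_1$ and applying Lemma~\ref{L.rot}, we get
\[
\|a\|_k\leq C\big(\|\xi\|_k+\ep\|\chi\nu\|_k+\delta\|\nu\|_k+\|\vp\|_k+\ep\|w\|_k+\cR_k\big)\,.
\]
Altogether,
\[
E_k^2\leq C\ep Z_k^2+C\big(\|\vp\|_{k+1}+\cR_k\big)Z_k+C\big(\|\vp\|_k^2+\cR_k^2+E_0^2\big)\,.
\]
Combining this with~\eqref{Zk} and taking $\ep$ small, we arrive at
\begin{equation}\label{high}
Z_k\leq C\big(\|\vp\|_{k+1}+\cR_k+\ep^{-k/2}E_0\big)\,.
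\end{equation}
For $k=0$ the same computation has no commutators, and it gives
\begin{equation}\label{low}
E_0^2\leq C\|\vp\|_0\big(E_0+\|\nu\|_0+\|q\|_0+\|\vp\|_0\big)\leq C\|\vp\|_0\,S\,.
\end{equation}

\subsection{Proof of Theorem~\ref{T.lin}}

Since $\cR_3\leq C\ep S$, the case $k=3$ of~\eqref{high} and~\eqref{low} give
\[
S\leq C\|\vp\|_4+C\ep^{-3/2}(\|\vp\|_0S)^{1/2}\,.
\]
Hence $S\leq C\ep^{-3}\|\vp\|_4$ and $E_0\leq C\ep^{-3/2}\|\vp\|_4$. Going back to~\eqref{high}, we conclude that
\begin{equation}\label{final}
Z_k\leq C\ep^{-k}\big(\|\vp\|_{k+1}+\|\bfe\|_{k+2}\|\vp\|_4\big)\,,\qquad 3\leq k\leq J+1\,,
\end{equation}
uniformly in~$\delta$.

We still have to estimate~$A$. On $\cT$ we have $\rho=\delta$ and
\[
\ep\,\pd_sA=\vp_1-\delta q-\Div_za\,,\qquad \iota\,\pd_\theta A=\xi\cdot e_0-\pd_sA\,.
\]
By Poincar\'e's inequality in~$s$ and~\eqref{theta},
\[
\|A-[A]\|_{H^{k-1}(\cT)}\leq C\ep^{-1}\big(Z_k+\|\vp\|_k\big)\,.
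\]
Replacing $A$ by $A-[A]$ changes neither $w$ nor the left hand sides of~\eqref{reg}, because $V$ and $\pd_s$ annihilate~$[A]$. The terms $\delta q$, $\delta\nu$ and $\delta\La^2\zeta$ (with the original~$\zeta$) have $L^2$ norm at most $\delta^{1/2}E_3$, so they tend to zero with~$\delta$. A weak limit along a sequence $\delta\to0$ therefore solves $\cL(\zeta,\nu,Q)=f$ on~$\cT$. The stated bound follows from~\eqref{data} and~\eqref{final} with $k=j+1$. \qed

\section{Admissible curves are dense}\label{S.dense}

\begin{proposition}\label{P.dense}
A curve $\Gamma$ with $\kappa>0$ and $\int_\Gamma\tau\kappa^{-2}\,ds\neq0$ is admissible. Up to a rescaling of their length, such curves are $C^2$-dense among the smooth closed embedded curves.
\end{proposition}

\begin{proof}
Put $\alpha=\eta^2v$ and $\iota=\eta^2j$, where $v$ has zero mean. Equation~\eqref{GB} becomes
\[
v'+j\big(1+\eta^4v^2+\eta^4\kappa^{-4}\big)+2\tau\kappa^{-2}=0\,.
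\]
At $\eta=0$ this is a linear equation for $(v,j)$, given by an isomorphism $(v,j)\mapsto v'+j$ onto $C^0(\TT)$, and its solution has $j=-\frac1\pi\int\tau\kappa^{-2}\,ds\neq0$. The implicit function theorem gives solutions that depend continuously on small~$\eta$, and they are smooth in~$s$. The function $\iota(\eta)=\eta^2j(\eta)$ is continuous and nonconstant, so it takes irrational values.

Curves with $\kappa>0$ are dense by transversality. Given one of them, a small constant $\delta>0$ and a large integer~$n$, consider
\[
\Gamma_n:=\Gamma-\delta n^{-2}\big(\cos(ns)\,\mathbf n+\sin(ns)\,\mathbf b\big)\,.
\]
This curve is $C\delta$-close to~$\Gamma$ in $C^2$, and
\begin{gather*}
\Gamma_n'=\mathbf t+O(n^{-1})\,,\qquad \Gamma_n''=(\kappa+\delta\cos ns)\,\mathbf n+\delta\sin ns\;\mathbf b+O(n^{-1})\,,\\
\Gamma_n'''=\delta n\,(-\sin ns\;\mathbf n+\cos ns\;\mathbf b)+O(1)\,.
\end{gather*}
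Therefore
\begin{align*}
\lim_{n\to\infty}\frac1n\int_{\Gamma_n}\frac\tau{\kappa^2}&=\frac1{2\pi}\int_\TT\int_\TT\frac{\delta(\delta+\kappa\cos t)}{(\kappa^2+2\delta\kappa\cos t+\delta^2)^2}\,dt\,ds\\
&=-\delta^2\int_\TT\kappa^{-4}\,ds+O(\delta^3)\,,
\end{align*}
which is nonzero for small~$\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.main}]
The knot type and the self-linking number of an embedded curve with $\kappa>0$ do not change under rescalings or $C^2$-small perturbations. The result thus follows from Proposition~\ref{P.dense} and Theorem~\ref{T.main}.
\end{proof}

\end{document}
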